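\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Unique continuation and finite type]{On unique continuation across weakly pseudoconvex hypersurfaces of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unique continuation for wave operators across timelike hypersurfaces that are weakly pseudoconvex in the sense of H\"ormander. In every dimension $n\geq4$, we give an operator with polynomial coefficients and a weakly pseudoconvex hyperplane of type $4$ across which unique continuation fails for some smooth potential. This gives a negative answer to the finite type question raised by Lerner. We then identify the obstruction, which is a class of submanifolds larger than that of null geodesics. It yields a necessary and sufficient condition in the real-analytic case, and it shows that finite type does imply uniqueness if $n=3$.
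\end{abstract}
\maketitle

\section{Introduction}

This paper deals with local uniqueness in the Cauchy problem for wave equations with data on a timelike hypersurface $\Sigma$. The lower order terms are not assumed to be analytic. The answer is then governed by the null geodesics that are tangent to $\Sigma$, and it is classical when their contact with $\Sigma$ has order two.

If all these geodesics bend, to second order, into the side on which the solution is known to vanish, then $\Sigma$ is called strictly pseudoconvex, and uniqueness holds by H\"ormander's theorem \cite[Theorem 28.3.4]{Hormander85}. If one of them bends to the other side, then Alinhac \cite{Alinhac83} shows that uniqueness is destroyed by a suitable smooth potential. In the borderline case of a weakly pseudoconvex hypersurface, Lerner--Robbiano \cite{LernerRobbiano85} prove uniqueness for solutions whose support meets $\Sigma$ in a compact set; see also \cite[Section 28.4]{Hormander85}. Further uniqueness results for weakly pseudoconvex hypersurfaces are due to Saint Raymond \cite{SaintRaymond89}. The compactness assumption cannot simply be dropped, see Bahouri \cite{Bahouri87}. For instance, uniqueness fails if $\Sigma$ is foliated by the null geodesics of a real phase function, see Alinhac--Baouendi \cite{AlinhacBaouendi95} and Guisset--Shao \cite{GuissetShao23}.

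This leaves open the case in which all tangent null geodesics do leave $\Sigma$ on the good side, but some do so only at a higher order. Lerner discusses this case, under the name of finite type weak pseudoconvexity, among the open problems and conjectures in \cite{Lerner19}. In our own formulation, the question reads as follows.
\begin{quote}
\emph{Does unique continuation hold across a weakly pseudoconvex hypersurface if every tangent null bicharacteristic has finite order of contact with it?}
\end{quote}

Our first result is that the answer is no in every dimension $n\geq 4$, see Theorem \ref{T:counterexample}. In $\R^4$, the operator is
\[
 P=\partial_r^2+2\partial_1\partial_3-r\partial_1^2+(1-r)(\partial_2+x_1\partial_3)^2,
\]
and $\Sigma=\{r=0\}$. Every null geodesic that is tangent to $\Sigma$ leaves it into $\{r>0\}$, with contact of order two or four. Nevertheless, there are smooth functions $u$ and $V$ near the origin with $Pu=Vu$ and $\supp u=\{r\le0\}$.

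The reason is that a solution need not follow a single geodesic, since the potential can pass it on from one geodesic to another. This leads to the following notion. We call a submanifold $N$ \emph{null-minimal} if it carries nonvanishing null vector fields $X_1,\dots,X_k$ such that
\begin{align}\label{E:nullminimal}
 \nabla_{X_1}X_1+\dots+\nabla_{X_k}X_k\ \text{ is tangent to }N.
\end{align}
The null-minimal curves are exactly the null geodesics. In the example above, $\Sigma$ itself is null-minimal, although it contains no null geodesic. We prove that uniqueness fails along every null-minimal submanifold of $\Sigma$, see Theorem \ref{T:nonuniqueness}. As in \cite{Alinhac83,AlinhacBaouendi95}, the solution is a sum of geometric optics solutions, which is then corrected on its zero set. In our situation there is no common phase function. We therefore use many short beams, and we control the zero set of their sum by choosing the coefficients at random.

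The remaining sections contain a converse. If uniqueness fails across a weakly pseudoconvex hypersurface, then the hypersurface contains a submanifold that is null-minimal to infinite order at some point, see Theorem \ref{T:uniqueness}. Hence the answer to the question above becomes yes if the type is tested on all null curves in $\Sigma$ rather than on geodesics, see Corollary \ref{C:curves}. For $n=3$ the original condition suffices, see Corollary \ref{C:three}, so the dimension of our counterexample is the smallest possible. We have not compared this three-dimensional statement in detail with the results of \cite{SaintRaymond89}, and we claim no priority for it. Finally, a real-analytic, weakly pseudoconvex hypersurface has the uniqueness property at all of its points if and only if it contains no null-minimal submanifold, see Corollary \ref{C:analytic}.

\section{Preliminaries}\label{S:prelim}

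Throughout, $n\geq3$, and $g$ is a smooth Lorentzian metric of signature $(-,+,\dots,+)$ on an open subset of $\R^n$. Solutions and potentials are complex-valued. The symbol $|\cdot|$ and the term ``unit vector'' refer to the Euclidean norm.

\subsection{Notation from Lorentzian geometry}
We write $\nabla$ for the Levi-Civita connection, $\nabla f$ for the gradient, and
\[
 \nabla^2f(X,X)=XXf-(\nabla_XX)f
\]
for the Hessian of a function $f$. A vector $X$ is null if $X\neq0$ and $g(X,X)=0$. A \emph{wave operator} is an operator $P=g^{jk}\partial_j\partial_k+b^j\partial_j+c$ with smooth coefficients. Let $p(x,\xi)=g^{jk}\xi_j\xi_k$, and let $H_p$ be the Hamilton vector field of $p$. If $X$ is the vector dual to the covector $\xi$, then
\begin{align}\label{E:Hamilton}
 H_pf=2Xf\quad\text{and}\quad H_p^2f=4\nabla^2f(X,X).
\end{align}

\subsection{Pseudoconvexity and type}
Let $\Sigma$ be a smooth, oriented, timelike hypersurface, and let $r$ be the signed geodesic distance to $\Sigma$. We extend coordinates $x'$ on $\Sigma$ to be constant along the normal geodesics. In the coordinates $(x',r)$,
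\begin{align}\label{E:Gauss}
 g=dr^2+g_r\quad\text{and}\quad\nabla^2r(\partial_r,\cdot\,)=0,
\end{align}
where $g_r$ is a family of Lorentzian metrics in the variables $x'$.

We say that $\Sigma$ is \emph{weakly pseudoconvex} if $\nabla^2r(X,X)\geq0$ for all null vectors $X$ tangent to $\Sigma$. The \emph{type} of $\Sigma$ at $x\in\Sigma$ is the supremum of the orders of vanishing of $r\circ\gamma$ at $0$, taken over all null geodesics $\gamma$ that are tangent to $\Sigma$ at $\gamma(0)=x$. Since the unit null vectors at $x$ form a compact set, finite type is an open condition.

\begin{definition}
A submanifold $N$ is null-minimal if there are $k\geq1$ and smooth null vector fields $X_1,\dots,X_k$ on $N$, tangent to $N$, which satisfy \eqref{E:nullminimal}.
\end{definition}

For null fields tangent to $N$, condition \eqref{E:nullminimal} is equivalent to
\begin{align}\label{E:nullminimal2}
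 \sum_{i=1}^k\nabla^2h(X_i,X_i)=0\ \text{ on }N\quad\text{for all smooth $h$ with $h|_N=0$.}
\end{align}

\subsection{The uniqueness property}
Consider $\mathcal C^2$-smooth functions $u$ that satisfy
\begin{align}\label{E:inequality}
 |g^{jk}\partial_j\partial_ku|\le C(|u|+|du|)
\end{align}
for some constant $C$. We say that $\Sigma$ has the \emph{uniqueness property} at $x_0\in\Sigma$ if every solution of \eqref{E:inequality} near $x_0$ with $\supp u\subset\{r\le0\}$ vanishes near $x_0$. We use H\"ormander's theorem in the following form.

\begin{theorem}[{\cite[Theorem 28.3.4]{Hormander85}}]\label{T:Hormander}
Let $u$ satisfy \eqref{E:inequality}, and let $f$ be smooth and real-valued. Suppose that $f|_{\supp u}$ has a local maximum at $x\in\supp u$, and that $p(x,df(x))\neq0$. Then there is a null vector $X$ at $x$ with $Xf=0$ and $\nabla^2f(X,X)\le0$.
\end{theorem}

\subsection{Tempered and negligible functions}
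Let $\Psi\le1$ be a smooth, real-valued function near a closed ball $B$, and set $D=B\cap\{\Psi>0\}$. A smooth function on $D$ is \emph{tempered} if each of its derivatives is $\bigO(\Psi^{-m})$ for some $m$, which may depend on the derivative. It is \emph{negligible} if each of its derivatives is $\bigO(\Psi^m)$ for all $m$. The product of a tempered and a negligible function is negligible. Since $\Psi$ is Lipschitz, the extension by zero of a negligible function is smooth on $B$, and it vanishes to infinite order on $B\setminus D$.

\section{A hyperplane of type 4 without uniqueness}\label{S:example}

Let $(x_1,\dots,x_{n-1},r)$ be the coordinates on $\R^n$. Set $Z_2=\partial_2+x_1\partial_3$, and $Z_j=\partial_j$ for $j\neq2$.

\begin{theorem}\label{T:counterexample}
For $n\geq4$, let $\Sigma=\{r=0\}$, and let
\[
 P=\partial_r^2+2Z_1Z_3-rZ_1^2+(1-r)\sum_{j\neq1,3}Z_j^2\quad\text{on }\{|r|<1\}.
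\]
Then $P$ is a wave operator, and it has the following properties.
\begin{itemize}
\item[(i)] The hyperplane $\Sigma$ is timelike, weakly pseudoconvex, and of type $4$ at each of its points. More precisely, if $\xi\neq0$ and $p=H_pr=0$ at $(x,\xi)$, then
\[
 \text{either}\quad H_p^2r>0,\qquad\text{or}\quad H_p^2r=H_p^3r=0\ \text{ and }\ H_p^4r>0.
\]
\item[(ii)] There are smooth functions $u$ and $V$ near $0$ such that
\[
 Pu=Vu,\qquad \supp u=\{r\le0\},\qquad \supp V\subset\{r\le0\}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $(\xi_1,\dots,\xi_{n-1},\rho)$ be the dual variables. Set $\zeta_2=\xi_2+x_1\xi_3$, and $\zeta_j=\xi_j$ for $j\neq2$. Then
\[
 p=\rho^2+2\zeta_1\zeta_3+\sum_{j\neq1,3}\zeta_j^2-r\ell,\qquad\text{where }\ \ell=\sum_{j\neq3}\zeta_j^2.
\]
This form is Lorentzian for $|r|<1$. As $p(dr)=1$, the hyperplane $\Sigma$ is timelike, and $r$ is the signed distance to it. We have
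\[
 H_pr=2\rho\quad\text{and}\quad H_p^2r=2\ell\geq0.
\]
Consider a nonzero covector with $\rho=\ell=0$. Then $\zeta_j=0$ for $j\neq3$, and $\zeta_3\neq0$. At this covector, $\partial p/\partial x_j=0$ for all $j$, and $H_px_1=2\zeta_3$. Hence $H_p\zeta_2=2\zeta_3^2$, while $H_p\zeta_j=0$ for $j\neq 2$. It follows that
\[
 H_p^3r=2H_p\ell=0\quad\text{and}\quad H_p^4r=4\sum_{j\neq3}(H_p\zeta_j)^2=16\zeta_3^4>0.
\]
Such covectors are null and exist over every point, so the type equals $4$.

(ii) The covector field $dx_3-x_1dx_2$ satisfies $\rho=\ell=0$ and $\zeta_3=1$. Its dual vector field is $X=\partial_1$. Thus $X$ is null and tangent to $\Sigma$, and $\nabla^2r(X,X)=\frac12\ell=0$ by \eqref{E:Hamilton}. Since $XXr=0$, the field $\nabla_XX$ is tangent to $\Sigma$. Therefore $\Sigma$ is null-minimal, and Theorem \ref{T:nonuniqueness} below applies with $N=\Sigma$.
\end{proof}

\begin{remark}
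The computation in (i) is valid on all level sets of $r$, not only on $\Sigma$. For $n=4$, the covector field $dx_3-x_1dx_2$, on which pseudoconvexity degenerates, is a contact form on $\Sigma$. In particular, it is not proportional to the differential of a phase function. By Holmgren's theorem, the potential $V$ cannot be real-analytic.
\end{remark}

\section{Non-uniqueness along null-minimal submanifolds}\label{S:nonuniqueness}

This section is devoted to the next theorem, in which no pseudoconvexity is assumed.

\begin{theorem}\label{T:nonuniqueness}
Let $P$ be a wave operator, let $\Sigma$ be a timelike hypersurface, and let $N\subset\Sigma$ be a null-minimal submanifold. Near each $x_0\in N$ there are smooth functions $u$ and $V$, supported in $\{r\le0\}$, such that
\[
 Pu=Vu\quad\text{and}\quad\supp u\cap\Sigma=N.
\]
If $N$ is open in $\Sigma$, then one can arrange that $\supp u=\{r\le0\}$ near $x_0$.
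\end{theorem}

The analytic part of the proof is contained in the following proposition.

\begin{proposition}\label{P:construction}
Let $P$ be a wave operator, and let $\Psi$ be a smooth, real-valued function near $0$ with $\Psi(0)=0$. Suppose that there is $c>0$ such that, at each point $a$ near $0$ with $\Psi(a)>0$, some unit null vector $X_a$ satisfies
\begin{align}\label{E:concave}
 X_a\Psi=0\quad\text{and}\quad\nabla^2\Psi(X_a,X_a)\geq c\Psi(a).
\end{align}
Then there are smooth functions $u$ and $V$ near $0$, vanishing to infinite order on $\{\Psi\le0\}$, such that $Pu=Vu$ and $\supp u$ is the closure of $\{\Psi>0\}$.
\end{proposition}

No regularity of the map $a\mapsto X_a$ is required. We first deduce the theorem. The modification of the defining function by a convex factor in the proof is the device of Diederich--Forn{\ae}ss \cite{DiederichFornaess77}.

\begin{proof}[Proof of Theorem \ref{T:nonuniqueness}]
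Choose coordinates $(z,y,r)$ as in \eqref{E:Gauss}, centered at $x_0$, such that $N=\{y=0,\ r=0\}$. If $N$ is open in $\Sigma$, there are no variables $y$. For a large constant $K$, set
\[
 \sigma=r(1+K|z|^2)\quad\text{and}\quad\Psi=\sigma^2-|y|^2.
\]
We verify \eqref{E:concave} at points close to $0$ with $\Psi>0$, $|z|\le1$ and $K|z|\le1$. At such points, $|y|<|\sigma|\le2|r|$. The constants implicit in the $\bigO$-terms below do not depend on $K$.

Extend the fields $X_i$ so that their coefficients are independent of $y$ and $r$. Then $X_iy=0$, $X_ir=0$, and $g(X_i,X_i)=\bigO(|r|)$. As $g_0$ is nondegenerate, there are constant fields $Z_i$ with $Z_ir=0$ and $g(X_i,Z_i)\neq0$ at $0$. We look for a null vector of the form
\[
 Y_i=X_i+\alpha Z_i+\beta\partial_r,\qquad\alpha,\beta\in\R,
\]
with $Y_i\Psi=0$. The latter equation reads
\[
 (1+K|z|^2)\beta=\alpha\,\frac{y}{\sigma}\cdot Z_iy-2Kr\,z\cdot(X_i+\alpha Z_i)z.
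\]
Thus $\beta=\beta_0+\beta_1\alpha$ with $\beta_0=\bigO(|r|)$ and $\beta_1=\bigO(1)$. The condition $g(Y_i,Y_i)=0$ becomes
\[
 g(X_i,X_i)+2\alpha g(X_i,Z_i)+\alpha^2g(Z_i,Z_i)+(\beta_0+\beta_1\alpha)^2=0.
\]
This equation for $\alpha$ has bounded coefficients. Its constant term is $\bigO(|r|)$, and its linear coefficient is bounded away from zero. So it has a real root $\alpha=\bigO(|r|)$, and then $Y_i=X_i+\bigO(|r|)$.

By \eqref{E:nullminimal2}, the sums $\sum_i\nabla^2r(Y_i,Y_i)$ and $\sum_i\nabla^2y(Y_i,Y_i)$ are $\bigO(|r|)$. Moreover, $Y_iy$ and $Y_ir$ are $\bigO(|r|)$. The product rule gives
\[
 \sum_i\nabla^2\sigma(Y_i,Y_i)=2Kr\sum_i|Y_iz|^2+\bigO(|r|).
\]
Consequently,
\begin{align*}
 \sum_i\nabla^2\Psi(Y_i,Y_i)
 &=2\sum_i\Big(\sigma\nabla^2\sigma(Y_i,Y_i)+(Y_i\sigma)^2-y\cdot\nabla^2y(Y_i,Y_i)-|Y_iy|^2\Big)\\
 &\geq4Kr^2\sum_i|Y_iz|^2-Cr^2.
\end{align*}
The numbers $|Y_iz|$ are bounded away from zero. Hence, if $K$ is large, then at each of the points considered there is an index $i$ with $\nabla^2\Psi(Y_i,Y_i)\geq r^2\geq\Psi/4$. Normalizing $Y_i$ gives \eqref{E:concave}.

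The functions $u$ and $V$ provided by Proposition \ref{P:construction} vanish to infinite order on $\Sigma\subset\{\Psi\le0\}$. We replace both by zero on $\{r>0\}$. The support of $u$ is then $\{|y|\le-\sigma\}$, which has the asserted properties.
\end{proof}

We turn to Proposition \ref{P:construction}. Fix a small closed ball $B$ around $0$ on which its hypothesis holds and $\Psi\le1$. On $\{\Psi>0\}$, set
\[
 E=\exp(-\Psi^{-6})\quad\text{and}\quad\widetilde P=E^{-1}PE.
\]
The operator $\widetilde P$ has the same principal part as $P$, and its coefficients are tempered. We will find a tempered function $\tilde u$ and a negligible function $V$ with $\widetilde P\tilde u=V\tilde u$. The first lemma provides local approximate solutions.

\begin{lemma}\label{L:beams}
Let $a\in B$, and suppose that $\delta=\Psi(a)$ is positive and sufficiently small. Then there are smooth functions $w_{a,0},\dots,w_{a,n}$, supported in $\{|x-a|\le C\delta^2\}$, with the following properties. All constants are independent of $a$.
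\begin{itemize}
\item[(i)] $|\partial^\alpha w_{a,j}|\le C_\alpha\delta^{-30|\alpha|}$ and $|\partial^\alpha\widetilde Pw_{a,j}|\le C_{\alpha,m}\delta^m$ for all $\alpha$ and $m$.
\item[(ii)] If $|x-a|\le\delta^{30(n+2)}$, then the matrix with the $n+1$ rows $(w_{a,j}(x),dw_{a,j}(x))$ has a determinant of modulus at least $1$.
\end{itemize}
\end{lemma}

\begin{proof}
\textsc{Step 1}: \emph{Phase and amplitude.} Let $Y$ be a unit null vector at $a$ with $|Y-X_a|\le\delta^4$. By Hamilton--Jacobi theory, there is a real function $\phi$ near $a$ with $g(\nabla\phi,\nabla\phi)=0$ and $\nabla\phi(a)=Y$. Choose coordinates $(t,y)\in\R\times\R^{n-1}$, centered at $a$, in which $\nabla\phi=\partial_t$. By compactness, this can be done on a ball of fixed radius, with uniform bounds for all derivatives of $\phi$, of the coordinate change, and of its inverse. Note that $\partial_t\phi=0$, and that the $t$-lines are geodesics.

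We work on the set where $\varrho^2:=t^2+|y|^2\le\delta^4$. There, \eqref{E:concave} gives
\[
 \partial_t\Psi(0,y)=\bigO(\delta^4+|y|)\quad\text{and}\quad\partial_t^2\Psi\geq c\delta/2.
\]
Set $\psi(y)=\Psi(0,y)-\delta^{-2}|y|^2$. Both $\Psi$ and $\psi$ are equal to $\delta+\bigO(\delta^2)$, and
\[
 \Psi-\psi\geq\tfrac c4\delta t^2-C(\delta^4+|y|)|t|+\delta^{-2}|y|^2\geq c_1\delta\varrho^2-C\delta^7
\]
for some $c_1>0$. Thus the function $A(y)=\exp(-\psi(y)^{-6})$ satisfies
\begin{align}\label{E:Gaussian}
 A(0)=E(a)\quad\text{and}\quad A/E\le C\exp(-c_2\delta^{-6}\varrho^2)
\end{align}
for some $c_2>0$. The first derivatives of $\psi$ are bounded, and the higher ones are $\bigO(\delta^{-2})$. Hence $|\partial^\alpha A|\le C_\alpha\delta^{-7|\alpha|}A$, and the same estimates hold for $1/A$, $E$ and $1/E$.

\smallskip\noindent\textsc{Step 2}: \emph{Transport equations.} Let $\tau=\delta^{-30}$ and $P_A=A^{-1}PA$. Since $\partial_tA=0$, we have
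\[
 P(e^{i\tau\phi}Ab)=e^{i\tau\phi}A\big(i\tau(2\partial_t+\beta)b+P_Ab\big),
\]
where $\beta$ is smooth with uniformly bounded derivatives. Given $\gamma\in\{1,y_1,\dots,y_{n-1}\}$, define $b_0,b_1,\dots$ by
\begin{align*}
 (2\partial_t+\beta)b_0&=0,&b_0|_{t=0}&=\gamma,\\
 (2\partial_t+\beta)b_k&=iP_Ab_{k-1},&b_k|_{t=0}&=0\qquad(k\geq1).
\end{align*}
By induction,
\begin{align}\label{E:bk}
 |\partial^\alpha b_k|\le C_{k,\alpha}\delta^{-14k-7|\alpha|}.
\end{align}
Let $J=J(\delta)$ tend to infinity, as $\delta\to0$, so slowly that $C_{k,\alpha}\le\delta^{-1}$ whenever $k,|\alpha|\le J+2$. For $b=\sum_{k=0}^J\tau^{-k}b_k$, we obtain
\[
 P(e^{i\tau\phi}Ab)=e^{i\tau\phi}A\,\tau^{-J}P_Ab_J.
\]
Let $\chi$ be a cutoff function at scale $\delta^2$ which equals $1$ for $\varrho\le\delta^2/2$ and is supported in $\{\varrho<\delta^2\}$. Set
\[
 W=\chi e^{i\tau\phi}Ab\quad\text{and}\quad w=W/E.
\]
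Then $w$ satisfies (i). Indeed, $A/E$ is bounded by \eqref{E:Gaussian}. For fixed $\alpha$ and small $\delta$, the derivatives of order $|\alpha|$ of $e^{i\tau\phi}\tau^{-J}P_Ab_J$ are $\bigO(\delta^{16J-15-30|\alpha|})$. Finally, all terms that contain a derivative of $\chi$ are supported where $A/E\le C\exp(-c_2\delta^{-2}/4)$.

\smallskip\noindent\textsc{Step 3}: \emph{Independence of the jets.} Let $W_0,\dots,W_{n-1}$ be the functions obtained from $Y=X_a$ and $\gamma=1,y_1,\dots,y_{n-1}$. From now on, $(t,y)$ are the coordinates that belong to $X_a$. Let $W_n$ be obtained from $\gamma=1$ and a unit null vector $Y'$ with $|Y'-X_a|=\delta^4$. Such a vector exists since $n\geq3$. The metric $g$ is positive definite on the tangent spaces of the manifold of unit null vectors at $a$. Therefore
\[
 2|g(X_a,Y')|=g(Y'-X_a,Y'-X_a)\geq c_3\delta^8
\]
for some $c_3>0$. By the transport equations and \eqref{E:bk}, the jets $(W_j,\partial_yW_j,\partial_tW_j)$ at $a$, divided by $E(a)$, are
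\[
\begin{array}{ll}
 \big(1,\ \bigO(\tau),\ \bigO(1)\big)&\text{for }j=0,\\[0.5ex]
 \big(0,\ e_j,\ \bigO(\delta^9)\big)&\text{for }1\le j\le n-1,\\[0.5ex]
 \big(1,\ \bigO(\tau),\ i\tau g(X_a,Y')+\bigO(\delta^{-7})\big)&\text{for }j=n,
\end{array}
\]
where $e_1,\dots,e_{n-1}$ is the standard basis. Row reduction shows that the determinant of this matrix is
\[
 i\tau g(X_a,Y')+\bigO(\delta^{-21}).
\]
Its modulus is at least a positive constant times $\delta^{-22}$. Passing to the jets of $w_{a,j}=W_j/E$ amounts to column operations, and returning to the original coordinates changes the determinant by a factor that is bounded above and below. By (i), the gradient of the determinant is $\bigO(\tau^{n+2})$. This proves (ii) for small $\delta$.
\end{proof}

Next, we add these functions in such a way that the sum vanishes only transversally, with polynomial bounds. For a complex-valued function $v$, set
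\[
 \mu_v=|v|+\min_{\theta\in\R}\big|\RE(e^{i\theta}dv)\big|.
\]

\begin{lemma}\label{L:sum}
After shrinking $B$, there are a tempered function $v$ and an integer $M$ such that $\widetilde Pv$ is negligible and $\mu_v\geq\Psi^M$ on $B\cap\{\Psi>0\}$.
\end{lemma}

\begin{proof}
Let $\kappa=30(n+2)$. For each large integer $l$, choose a maximal $2^{-l\kappa}$-separated subset of
\[
 D_l=\{x\in B:2^{-l}\le\Psi(x)<2^{1-l}\}.
\]
It has $\bigO(2^{ln\kappa})$ elements. Let $a$ run through all these sets, and put
\[
 v=\sum_a\sum_{j=0}^nc_{a,j}w_{a,j},\qquad|c_{a,j}|\le1.
\]
The function $\Psi$ is comparable to $\Psi(a)$ on the support of $w_{a,j}$. So only $\bigO(\Psi(x)^{-n\kappa})$ terms are nonzero near a given point $x$ with $\Psi(x)>0$. By Lemma \ref{L:beams}(i), $v$ is tempered and $\widetilde Pv$ is negligible, uniformly in the coefficients. In particular, there is an integer $L$ such that, for large $l$, the derivatives of $v$ of order at most two are bounded by $R=2^{lL}$ on the $2^{-2l}$-neighborhood of $D_l$.

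Now let the $c_{a,j}$ be independent and uniformly distributed in the unit disc. Fix $x\in D_l$, and choose one of the points $a\in D_l$ with $|x-a|\le2^{-l\kappa}$. Condition on all coefficients other than $c_{a,0},\dots,c_{a,n}$. By Lemma \ref{L:beams}(ii), the jet $(v(x),dv(x))\in\C^{n+1}$ then has a probability density bounded by $1$.

Let $0<\varepsilon<1$. The set of jets $(v,\xi)$ of size $\bigO(R)$ for which $\mu_v\le2\varepsilon$ is covered by $\bigO(R/\varepsilon)$ sets of the form
\[
 \{|v|\le2\varepsilon,\ \ |\RE(e^{i\theta}\xi)|\le3\varepsilon,\ \ |\xi|\le CR\},\qquad\theta\text{ fixed}.
\]
Each of these has volume $\bigO(\varepsilon^{n+2}R^n)$. Hence
\[
 \operatorname{Prob}\big(\mu_v(x)\le2\varepsilon\big)\le C\varepsilon^{n+1}R^{n+1}.
\]
Take $\varepsilon=2^{-l}R^{-2n-1}$. Near $D_l$, the function $\mu_v$ has local Lipschitz constant $\bigO(R)$. So there is a fixed set of $\bigO((R/\varepsilon)^n)$ points of $D_l$ with the following property: if $\mu_v\le\varepsilon$ somewhere on $D_l$, then $\mu_v\le2\varepsilon$ at one of these points. The probability of this event is at most $C\varepsilon R^{2n+1}=C2^{-l}$.

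By the Borel--Cantelli lemma, there are coefficients such that $\mu_v>2^{-l}R^{-2n-1}$ on $D_l$ for all large $l$. As $\Psi(0)=0$, the claim follows with $M=(2n+1)L+2$ after shrinking $B$.
\end{proof}

It remains to modify $v$ so that the error vanishes to infinite order on its zero set.

\begin{proof}[Proof of Proposition \ref{P:construction}]
Let $v=v_1+iv_2$ be as in Lemma \ref{L:sum}, and set $f=\widetilde Pv$. Consider the real, symmetric matrix $q=(g(\nabla v_j,\nabla v_k))_{j,k=1,2}$, with Hilbert--Schmidt norm $\|q\|$. Fix a timelike vector field. At each point, some covector $\RE(e^{i\theta}dv)$ annihilates it, and $p$ is positive definite on such covectors. Therefore
\[
 |v|+C\|q\|^{1/2}\geq\mu_v\geq\Psi^M.
\]
Let $\eta$ be a smooth function of $\|q\|^2\Psi^{-4M-4}$ which vanishes where this quantity is at most $1$, and equals $1$ where it is at least $2$. Then $\eta$ is tempered. After shrinking $B$ once more,
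\begin{align}\label{E:alternative}
 \|q\|\geq\Psi^{2M+2}\ \text{ on }\supp\eta,\qquad|v|\geq\tfrac12\Psi^M\ \text{ on }\supp(1-\eta).
\end{align}

Let $\zeta=\zeta_1+i\zeta_2$ be an auxiliary variable. For a smooth function $F(x,\zeta)$, the chain rule gives
\[
 \widetilde P\big(F(x,v(x))\big)=(QF+Q'F)(x,v(x)),\qquad Q=\sum_{j,k=1}^2q_{jk}(x)\partial_{\zeta_j}\partial_{\zeta_k}.
\]
Here $Q'$ is a differential operator in $(x,\zeta)$ which has order at most one in $\zeta$, and whose coefficients are tempered and independent of $\zeta$.

If $q\neq0$, then $Q$ maps the homogeneous polynomials of degree $k+2$ in $(\zeta_1,\zeta_2)$ onto those of degree $k$. Indeed, its adjoint for the Fischer inner product is multiplication by a nonzero polynomial, and is thus injective. The right inverse $T_k(q)=Q^*(QQ^*)^{-1}$ is smooth in $q\neq0$ and homogeneous of degree $-1$. Define homogeneous polynomials $F_k(x,\cdot\,)$ of degree $k$ by $F_1=0$ and
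\[
 F_2=-T_0(q)(\eta f),\qquad F_{k+2}=-T_k(q)\big[Q'(F_k+F_{k+1})\big]_k\quad(k\geq1),
\]
where $[\,\cdot\,]_k$ denotes the part of degree $k$ in $\zeta$. By \eqref{E:alternative} and induction, the coefficients of all $F_k$ are negligible and supported in $\supp\eta$.

We now use Borel summation. Let $\chi\in\mathcal C_c^\infty(\C)$ equal $1$ near $0$. Choose $\varepsilon_k>0$ so small that, for each $j<k$, the $j$-th differential of $\chi(\zeta/\varepsilon_k)F_k(x,\zeta)$ has norm at most $2^{-k}\Psi^k$. Set
\[
 F(x,\zeta)=\sum_{k\geq2}\chi(\zeta/\varepsilon_k)F_k(x,\zeta).
\]
Then $F$ is smooth, and all of its derivatives are negligible, uniformly in $\zeta$. Also, $|F|\le|\zeta|/2$, and the Taylor series of $F$ at $\zeta=0$ is $\sum F_k$.

By construction, $G=\eta f+QF+Q'F$ vanishes to infinite order at $\zeta=0$. Hence each derivative of $G$ is $\bigO(\Psi^m\min\{1,|\zeta|\}^m)$ for all $m$. Since $|\zeta+F|\geq|\zeta|/2$, the quotient $H=G/(\zeta+F)$ extends smoothly to $\zeta=0$, and all of its derivatives are negligible, uniformly in $\zeta$. Put
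\[
 \tilde u=v+F(x,v)\quad\text{and}\quad V=H(x,v)+(1-\eta)f/\tilde u.
\]
Then $\tilde u$ is tempered, and $|v|/2\le|\tilde u|\le3|v|/2$. So $V$ is negligible by \eqref{E:alternative}. Moreover,
\[
 \widetilde P\tilde u=(1-\eta)f+G(x,v)=V\tilde u.
\]
The function $u=E\tilde u$ is negligible and satisfies $Pu=Vu$. Extend $u$ and $V$ by zero. On $\{\Psi>0\}$, the zeros of $u$ are those of $v$, and they form a nowhere dense set because $\mu_v>0$. This gives the assertion on $\supp u$.
\end{proof}

\section{Uniqueness across weakly pseudoconvex hypersurfaces}\label{S:uniqueness}

We now show that, up to terms that vanish to infinite order, null-minimal submanifolds are the only obstruction to uniqueness.

\begin{theorem}\label{T:uniqueness}
Let $\Sigma$ be a weakly pseudoconvex, timelike hypersurface which does not have the uniqueness property at $x_0$. Then every neighborhood of $x_0$ contains a submanifold $N\subset\Sigma$ and a point $x\in N$ with the following property. There are nonvanishing vector fields $X_1,\dots,X_n$ on $N$, tangent to $N$, such that the functions
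\begin{align}\label{E:formal}
 g(X_i,X_i),\qquad\nabla^2r(X_i,X_i),\qquad\sum_{i=1}^n\nabla^2h(X_i,X_i)
\end{align}
vanish to infinite order at $x$, for all $i$ and all smooth $h$ with $h|_N=0$.

If $g$ and $\Sigma$ are real-analytic, then $N$ can be chosen to be real-analytic and null-minimal.
\end{theorem}

For the rest of this section, $\Sigma$ is weakly pseudoconvex, $u$ is a solution of \eqref{E:inequality} with $\supp u\subset\{r\le0\}$, and
\[
 S=\supp u\cap\Sigma.
\]
The first lemma is a localized form of the compact uniqueness theorem of Lerner--Robbiano \cite{LernerRobbiano85}. We derive it from Theorem \ref{T:Hormander} by deforming $\Sigma$.

\begin{lemma}\label{L:maximum}
Let $\phi$ be smooth and real-valued, and suppose that $\phi|_S$ has a local maximum at $x\in S$. Then there is a unit null vector $X\in T_x\Sigma$ with
\[
 \nabla^2r(X,X)=0\quad\text{and}\quad\nabla^2\phi(X,X)\le0.
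\]
\end{lemma}

\begin{proof}
We may assume that $\phi(x)=0$. After subtracting $|\cdot-x|^4$, we may also assume that $\phi<0$ on $(S\cap B)\setminus\{x\}$ for a small closed ball $B$ around $x$. Let $x_\varepsilon$ be a point at which $r+\varepsilon\phi$ attains its maximum on $\supp u\cap B$. Then
\[
 0\le-r(x_\varepsilon)\le\varepsilon\phi(x_\varepsilon).
\]
Every limit point of $x_\varepsilon$, as $\varepsilon\to0^+$, thus lies in $S\cap\{\phi\geq0\}$. Hence $x_\varepsilon\to x$, and $r(x_\varepsilon)=o(\varepsilon)$.

For small $\varepsilon$, Theorem \ref{T:Hormander} gives a unit null vector $X_\varepsilon$ at $x_\varepsilon$ with
\begin{align}\label{E:touch}
 X_\varepsilon r=-\varepsilon X_\varepsilon\phi\quad\text{and}\quad\nabla^2r(X_\varepsilon,X_\varepsilon)\le-\varepsilon\nabla^2\phi(X_\varepsilon,X_\varepsilon).
\end{align}
In the coordinates \eqref{E:Gauss}, write $x_\varepsilon=(x',r)$ and $X_\varepsilon=X'+b\partial_r$ with $X'r=0$. Then $b=\bigO(\varepsilon)$ and $g_r(X',X')=-b^2$. It follows that $g_0(X',X')=o(\varepsilon)$ at $x'$. As $g_0$ is nondegenerate and $|X'|$ is bounded away from zero, there is a $g_0$-null vector at $x'$ whose distance from $X'$ is $o(\varepsilon)$. By weak pseudoconvexity and \eqref{E:Gauss},
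\[
 \nabla^2r(X_\varepsilon,X_\varepsilon)=\nabla^2r(X',X')\geq-o(\varepsilon).
\]
Together with \eqref{E:touch}, this shows that $\nabla^2\phi(X_\varepsilon,X_\varepsilon)\le o(1)$ and $\nabla^2r(X_\varepsilon,X_\varepsilon)\to0$. Any limit point $X$ of $X_\varepsilon$ has the required properties.
\end{proof}

\begin{lemma}\label{L:pointwise}
Let $N=\{y_1=\dots=y_d=r=0\}$ be a submanifold of $\Sigma$, where $y_1,\dots,y_d,r$ are part of a coordinate system. Suppose that $N$ contains a neighborhood of $x$ in $S$. Then there are nonzero vectors $X_1,\dots,X_n\in T_xN$ such that, for all $i$ and $j$,
\begin{align}\label{E:system}
 g(X_i,X_i)=0,\qquad\nabla^2r(X_i,X_i)=0,\qquad\sum_{i=1}^n\nabla^2y_j(X_i,X_i)=0.
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact set of unit null vectors $X\in T_xN$ with $\nabla^2r(X,X)=0$. Given $e\in\R^d$ and $m>0$, the function $\phi=e\cdot y+m|y|^2$ vanishes on $S$ near $x$. So Lemma \ref{L:maximum} gives a unit null vector $X\in T_x\Sigma$ with $\nabla^2r(X,X)=0$ and
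\[
 e\cdot\nabla^2y(X,X)+2m|Xy|^2\le0.
\]
Letting $m\to\infty$, we find $X\in\mathcal K$ with $e\cdot\nabla^2y(X,X)\le0$. In particular, $\mathcal K\neq\emptyset$. Since $e$ is arbitrary, the convex hull of the compact set $\{\nabla^2y(X,X):X\in\mathcal K\}$ contains $0$.

By Carath\'eodory's theorem, $0$ is a combination of at most $d+1\le n$ of these points with positive weights. Splitting one term if necessary, we may assume that there are exactly $n$ terms. The weights are absorbed by rescaling the vectors.
\end{proof}

To pass from vectors to vector fields, we use a submanifold of minimal dimension that contains a piece of $S$. Stratifications of this kind are familiar from the study of pseudoconvex boundaries in $\C^n$, see Diederich--Forn{\ae}ss \cite{DiederichFornaess78}.

\begin{proof}[Proof of Theorem \ref{T:uniqueness}]
By assumption, there is a solution $u$ with $x_0\in S$. Fix a neighborhood of $x_0$. Consider all pairs $(O,N)$, where $O$ is an open subset of this neighborhood that meets $S$, and $N$ is a submanifold of $\Sigma$ with $S\cap O\subset N\subset O$. Choose a pair for which $\dim N$ is minimal. We may shrink $O$ around any point of $S\cap O$. In particular, we may assume that $N$ is given by coordinates as in Lemma \ref{L:pointwise}. That lemma shows that $\dim N\geq1$.

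The choice of $N$ has the following consequence.
\begin{itemize}
\item[$(*)$] If a smooth function $h$ on an open subset $N'$ of $N$ vanishes on $S\cap N'$, then it vanishes to infinite order at each point of $S\cap N'$.
\end{itemize}
Indeed, we may take $h$ to be real-valued. If $dh\neq0$ at some point of $S\cap N'$, then near this point $\{h=0\}$ is a submanifold of smaller dimension that contains $S$. So all first derivatives of $h$ vanish on $S\cap N'$, and $(*)$ follows by induction.

In coordinates on $N$, \eqref{E:system} is a system of quadratic equations for the components of $X_1,\dots,X_n$. Its coefficients form a smooth map $\omega\colon N\to\R^m$. Let $\mathcal A\subset\R^m$ be the set of coefficient vectors for which the system has a solution with all $X_i\neq0$. By Lemma \ref{L:pointwise}, $\omega(S\cap O)\subset\mathcal A$.

We use the following consequence of the decomposition of semialgebraic sets into Nash cells, see \cite[Chapters 2 and 9]{BCR98}. The image of a semialgebraic set under a coordinate projection is a finite union of real-analytic submanifolds, over each of which the projection has a real-analytic section. Thus $\mathcal A$ is a finite union of real-analytic submanifolds $\mathcal A_\nu$, and on each $\mathcal A_\nu$ there is a real-analytic choice of a solution.

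The sets $S\cap\omega^{-1}(\mathcal A_\nu)$ are locally closed, and they cover $S\cap O$. Hence one of them contains a neighborhood in $S$ of some point $x$. Extend the corresponding choice of a solution real-analytically to a neighborhood of $\omega(x)$ in $\R^m$, and compose it with $\omega$. This gives smooth, nonvanishing vector fields $X_1,\dots,X_n$ on $N$ near $x$ which satisfy \eqref{E:system} at the points of $S$. By $(*)$, the left-hand sides in \eqref{E:system} vanish to infinite order at $x$.

Any $h$ with $h|_N=0$ is locally of the form $h_0r+\sum h_jy_j$. For $X$ tangent to $N$, we then have
\[
 \nabla^2h(X,X)=h_0\nabla^2r(X,X)+\sum h_j\nabla^2y_j(X,X)\quad\text{on }N.
\]
So all functions in \eqref{E:formal} vanish to infinite order at $x$.

If $g$ and $\Sigma$ are real-analytic, then so is $r$. In this case we minimize over real-analytic submanifolds, and use $(*)$ for real-analytic functions only. The fields $X_i$ are then real-analytic, so \eqref{E:system} holds identically on $N$ near $x$. By \eqref{E:nullminimal2}, this part of $N$ is null-minimal.
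\end{proof}

\section{On some special classes of hypersurfaces}\label{S:special}

We end with three consequences of the preceding results. The first one is a corrected form of the finite type condition, valid in all dimensions.

\begin{corollary}\label{C:curves}
Let $\Sigma$ be a weakly pseudoconvex, timelike hypersurface. Suppose that there is no smooth curve $\gamma$ in $\Sigma$ with $\dot\gamma(0)\neq0$ for which both $g(\dot\gamma,\dot\gamma)$ and $\nabla^2r(\dot\gamma,\dot\gamma)$ vanish to infinite order at $0$. Then $\Sigma$ has the uniqueness property at each of its points.
\end{corollary}

\begin{proof}
Otherwise, the integral curve through $x$ of the field $X_1$ in Theorem \ref{T:uniqueness} would be such a curve.
\end{proof}

In Theorem \ref{T:counterexample}, the $x_1$-lines violate this condition, although they are not geodesics. This cannot happen if $\Sigma$ is a surface.

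\begin{corollary}\label{C:three}
Let $n=3$, and let $\Sigma$ be a weakly pseudoconvex, timelike surface which is of finite type at $x_0$. Then $\Sigma$ has the uniqueness property at $x_0$.
\end{corollary}

\begin{proof}
After shrinking $\Sigma$, we may assume that it is of finite type everywhere. Suppose that $\gamma$ is a curve as in Corollary \ref{C:curves}. Then $\dot\gamma(0)$ is null. Choose a field $Z$ along $\gamma$, tangent to $\Sigma$, with $g(\dot\gamma,Z)=1$. Near $0$, we can write
\[
 \nabla_{\dot\gamma}\dot\gamma=a\dot\gamma+bZ+e\nabla r.
\]
Here
\[
 e=-\nabla^2r(\dot\gamma,\dot\gamma)\quad\text{and}\quad b=\tfrac12\tfrac{d}{dt}g(\dot\gamma,\dot\gamma)-a\,g(\dot\gamma,\dot\gamma).
\]
Both functions vanish to infinite order at $0$. After a reparametrization that removes the term $a\dot\gamma$, the curve $\gamma$ therefore has the same Taylor series at $0$ as a null geodesic. This geodesic has infinite order of contact with $\Sigma$, which is a contradiction. The claim follows from Corollary \ref{C:curves}.
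\end{proof}

In the real-analytic category, Theorems \ref{T:nonuniqueness} and \ref{T:uniqueness} are converse to each other.

\begin{corollary}\label{C:analytic}
Let $g$ be real-analytic, and let $\Sigma$ be a real-analytic, weakly pseudoconvex, timelike hypersurface. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\Sigma$ has the uniqueness property at each of its points.
\item[(ii)] For some wave operator $P$ of $g$ and every $x_0\in\Sigma$, all smooth functions $u$ and $V$ near $x_0$ with $Pu=Vu$ and $\supp u\subset\{r\le0\}$ satisfy $u=0$ near $x_0$.
\item[(iii)] $\Sigma$ contains no nonempty null-minimal submanifold.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly, (i) implies (ii). By Theorem \ref{T:nonuniqueness}, (ii) implies (iii). By Theorem \ref{T:uniqueness}, (iii) implies (i).
\end{proof}

\begin{remark}
For smooth data, our results leave one case undecided. This is the case in which $\Sigma$ contains submanifolds that are null-minimal to infinite order at a point, in the sense of \eqref{E:formal}, but none that is null-minimal.
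\end{remark}

\end{document}
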